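# Optimal dynamic clustering in heterophilic stochastic block models with time-varying node memberships

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $T$ sparse stochastic block models on $n$ nodes with edge density $\rho$. Nodes switch communities at rate $\gamma$, and the connectivity matrices may change arbitrarily between networks. Lin and Lei bounded the misclustering proportion in this model by order $(\gamma\log n/T)^{1/2}/(n\rho)$. We show that the minimax rate is $\gamma/(Tn\rho)$ when short runs of networks separate the communities, with an extra logarithm near the ends of the observation period. The rate is attained throughout the range in which consistent estimation is possible. Under Markov switching, our estimator also attains the exact constant in the Bayes risk at interior times, without knowing the connectivities or the transition law. It runs in polynomial time once $(n\rho)^2\min(T,T/\gamma)$ exceeds a constant, and we prove that low-degree polynomials fail a polylogarithmic factor below this level.

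**Keywords:** Change-point localization; Community detection; Computational threshold; Minimax rate; Time-varying network.

## 1. Introduction

When a network is measured repeatedly, a single measurement is often too sparse to reveal its communities. Pooling neighbouring measurements adds signal, but it also mixes the old and new memberships of nodes that have moved. Pooling is harder still when some networks are homophilic and others heterophilic, since their sum may carry no signal. This paper determines how accurately memberships can be recovered in that situation. Write $d=n\rho$ for the degree scale of one network and $\varepsilon=\gamma/T$ for the switching rate per network.

Existing guarantees for moving memberships come from smoothing over time and then applying spectral clustering. Pensky & Zhang (2019) treated smoothly varying connectivities. For a constant connectivity matrix, Keriven & Vaiter (2022) obtained error $(\varepsilon/d)^{1/2}$ when $\varepsilon\lesssim d/\log^2n$. The closest work is Lin & Lei (2024), who dispensed with smoothness by averaging debiased squares of adjacency matrices. With bandwidth $r$ and $rTd^2\gtrsim\log n$, their main theorem bounds the misclustering proportion by a multiple of

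$$
\gamma r+\frac{\log n}{n}+\frac{\log(rT+n)}{rTd^2}. \tag{1}
$$

No bandwidth brings (1) below $(\varepsilon\log n)^{1/2}/d$, and they leave its optimality open.

More is known when memberships are fixed. Lei et al. (2020) studied least squares, and Lei & Lin (2023) proved that a spectral method succeeds when $Td^2\gtrsim\log n$. For a symmetric two-block model, Lei et al. (2024) located the statistical threshold at $Td\asymp1$ and gave low-degree evidence for a computational threshold near $Td^2\asymp1$. For moving memberships, Ghasemian et al. (2016) predicted a detectability threshold by the cavity method.

Our first contribution is the optimal rate and the optimal range. Suppose for now that every network separates the communities.

- The minimax error is of order $\varepsilon/d$ at interior times, and of order $(\varepsilon/d)\log(d/\varepsilon)$ at the two ends. When $Td\lesssim\log(d/\varepsilon)$ it is $\exp\{-\Theta(Td)\}$ (Theorems 1 and 2).
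- Consistency is possible exactly when $\varepsilon/d\to0$ and $Td\to\infty$, whereas (1) needs $\varepsilon\ll d^2/\log n$.
- Under Markov switching, the interior Bayes risk is attained up to a factor $1+o(1)$ (Theorem 3).

Our second contribution concerns computation. The optimal error is attained in polynomial time when $d^2\min(T,1/\varepsilon)$ exceeds a constant, and low-degree polynomials fail when this quantity is polylogarithmically small (Theorem 4). In the setting of Keriven & Vaiter, polynomial time suffices over the whole range.

The improvement comes from letting each node locate its own switching time. A switch then costs about $1/d$ misclassified networks, instead of a whole smoothing window.

Several ingredients are borrowed. Refining a rough clustering node by node is standard for fixed memberships (Gao et al., 2017; Chen et al., 2022), as are graph splitting (Abbe et al., 2016) and single-node lower bounds (Zhang & Zhou, 2016). Our semidefinite programs follow Guédon & Vershynin (2016). Paths of length two underlie Lei & Lin (2023), and appear in trimmed and non-backtracking forms in Bhattacharyya & Chatterjee (2020) and Stephan & Zhu (2023). For one slowly switching hidden Markov chain with known emission laws, the orders $\varepsilon\log(1/\varepsilon)$ for filtering and $\varepsilon$ for smoothing are due to Khasminskii & Zeitouni (1996) and Shue et al. (2000). Theorem 4 applies the cumulant method of Schramm & Wein (2022).

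## 2. Dynamic stochastic block model

We use the model of Lin & Lei (2024), calling the network observed at time $s/T$ *layer* $s\in[T]=\{1,\dots,T\}$. Node $i$ has label $z_i^s\in[K]$ in layer $s$. The connectivity matrices $B^s\in[0,1]^{K\times K}$ are symmetric, deterministic and unknown. Given the entire membership process, the edges are independent, with

$$
A^s_{ij}=A^s_{ji}\sim\mathrm{Bernoulli}\big(\rho B^s_{z_i^sz_j^s}\big)\quad(i<j),\qquad A^s_{ii}=0 .
$$

A *naming* of $y\in[K]^n$ is a permutation $\varphi$ of its labels. The loss is the relative Hamming distance

$$
L(y,z)=\min_\varphi\frac1n\#\{i:\varphi(y_i)\ne z_i\},
$$

which satisfies the triangle inequality. Besides $d=n\rho$ and $\varepsilon=\gamma/T$, we use

$$
T_{\rm eff}=\min(T,1/\varepsilon),\qquad \Lambda=\log(d/\varepsilon),\qquad \partial_t=\min(t,T+1-t).
$$

Thus $T_{\rm eff}$ is the number of layers over which a membership persists, and $\partial_t$ is the distance from $t$ to the boundary. If $\gamma=0$, then $T_{\rm eff}=T$, $\Lambda=\infty$ and $\varepsilon\Lambda=0$.

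## 3. Pilot clustering and nodewise refinement

### 3.1. Estimator

Fix a target layer $t$, window lengths $w,m\le T$ and a fraction $\theta\in(0,1/4]$. Ties are broken by any fixed rule.

**Step 1 (Splitting).** Send each observed edge independently to one of three graphs $A_1^s,A_2^s,A_3^s$, with probabilities $\theta,\theta,1-2\theta$. Put $\rho_1=\theta\rho$.

**Step 2 (Pilot).** Let $I$ be an interval of $w$ layers containing $t$. Compute $\tilde z\in[K]^n$ from $(A_1^s)_{s\in I}$ in one of three ways. The exponent $\nu$ records how much signal each needs.

- *Least-squares pilot* ($\nu=1$). Minimize $\sum_{s\in I}\sum_{i,j}(A^s_{1,ij}-\rho_1G^s_{y_iy_j})^2$ over $y\in[K]^n$ and symmetric $G^s\in[0,1]^{K\times K}$. Return the minimizing $y$.
- *Wedge pilot* ($\nu=2$). Let $W_{ii}=0$. For $i\neq j$, let $W_{ij}$ count the pairs $(s,k)\in I\times[n]$ such that the neighbourhood of $k$ in $A_1^s$ is exactly $\{i,j\}$. Put $\bar x=4wn\rho_1^2$.
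- *Linear pilot* ($\nu=1$). Let $W=\sum_{s\in I}A_1^s$ and $\bar x=w\rho_1$.

In the last two cases, let $\hat X$ minimize $\|W-X\|_F^2$, to within $\bar x^2$, over

$$
\mathcal X=\big\{(\langle u_i,v_j\rangle)_{i,j\le n}:\ \|u_i\|^2\le K\bar x,\ \|v_j\|^2\le K\bar x\big\}.
$$

This is a semidefinite program. Obtain $\tilde z$ by clustering the rows of $\hat X$, using as centres the $K$ rows with the smallest $K$-means cost. That cost is at most twice the optimal one.

**Step 3 (Connectivity profiles).** Let $\tilde C_a=\{i:\tilde z_i=a\}$. For each layer separately, compute

$$
\hat\mu^s_{ab}=\frac{1-2\theta}{\theta|\tilde C_a|}\sum_{i\in\tilde C_a}\sum_{j\in\tilde C_b}A^s_{2,ij},\qquad 
N^s_{ib}=\sum_{j\in\tilde C_b}A^s_{3,ij},\qquad 
g_i^s(a)=\sum_{b=1}^K(N^s_{ib}-\hat\mu^s_{ab})^2,
$$

with $0/0=0$.

**Step 4 (One change point per node).** If $\partial_t<2m$, let $\hat z_i^t$ minimize $\sum_sg_i^s(a)$ over $a$, where $s$ runs over an interval of $m$ layers containing $t$. Otherwise put

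$$
I_-=(t-2m,t-m],\qquad I_0=(t-m,t+m),\qquad I_+=[t+m,t+2m).
$$

Let $\hat a$ and $\hat b$ minimize $\sum_{s\in I_-}g_i^s(\cdot)$ and $\sum_{s\in I_+}g_i^s(\cdot)$, and let

$$
\hat\tau=\arg\min_{t-m<\tau\le t+m}\Big\{\sum_{s\in I_0,\,s<\tau}g_i^s(\hat a)+\sum_{s\in I_0,\,s\ge\tau}g_i^s(\hat b)\Big\}.
$$

Return $\hat z_i^t=\hat b$ if $\hat\tau\le t$, and $\hat z_i^t=\hat a$ otherwise.

With the wedge or linear pilot, the procedure takes time polynomial in $n$ and $T$.

### 3.2. Error rate for time-varying communities

**Assumption 1 (Sparsity).** The number $K\ge2$ is fixed, and $d\le c_1$.

**Assumption 2 (Switching).** The nodes carry independent Poisson clocks of rate $\gamma\geq 0$ on $[0,1]$. A node can change its label only when its clock rings. The choice of new label is unrestricted.

**Assumption 3 (Community sizes).** With probability at least $1-\delta_n$, every community has at least $\beta n$ nodes in every layer.

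**Assumption 4 (Separation).** There are $\kappa>0$ and an integer $h\in[T]$ such that, for every interval $I$ of at least $h$ layers and all $k\ne\ell$,

$$
\frac1{|I|}\sum_{s\in I}\|B^s_{k\cdot}-B^s_{\ell\cdot}\|^2\ge\kappa .
$$

For the linear pilot only, we require the stronger condition that the layers do not cancel:

$$
\Big\|\frac1{|I|}\sum_{s\in I}(B^s_{k\cdot}-B^s_{\ell\cdot})\Big\|^2\ge\kappa . \tag{2}
$$

**Remark 1.** Lin & Lei bound the smallest eigenvalue of averages of $(B^s)^2$ below by $c_\delta$ on time windows of length at least $2\delta$. Read on the observed layers, as it is used in their proof, this implies Assumption 4 with $\kappa=2c_\delta$ and $h\approx2\delta T$. We need no rank condition. Condition (2) holds for any constant connectivity matrix with distinct rows.

Unless stated otherwise, positive constants $c,C,\ldots$ depend only on $K,c_1,\beta,\kappa$.

**Theorem 1.** *There are constants $c_0,C_*,C$ with the following property. Suppose that Assumptions 1–4 hold, $\theta=1/4$, $h\le w,m\le T$, and*

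$$
nd\ge C_*\log(n+T),\qquad wd^\nu\ge C_*,\qquad \varepsilon(w+m)\le1/C_* . \tag{3}
$$

*For any $t\in[T]$, put $R_t=C(\varepsilon m+e^{-c_0md})$. If $\partial_t\ge2m$, replace $R_t$ by*

$$
C\{\varepsilon(h+1/d)+(\varepsilon m)^2+e^{-c_0md}\}
$$

*whenever this is smaller. Then, for every $x>0$,*

$$
E\,L(\hat z^t,z^t)\le R_t+\delta_n+(n+T)^{-10},
$$

$$
P\{L(\hat z^t,z^t)>2R_t+2x/n\}\le e^{-x}+\delta_n+(n+T)^{-10}.
$$

**Remark 2 (Comparison with (1)).** Lin & Lei assume $T\log T=o(n)$. This implies the first condition in (3) whenever $Td\ge1$, and by Theorem 2 consistency is impossible when $Td<1$. Wherever (1) applies and is small, the wedge pilot with $w=m\asymp rT$ therefore satisfies (3). It replaces the last term of (1) by $e^{-crTd}$ at every $t$. At interior times it also replaces $\gamma r$ by $\varepsilon(h+1/d)+(\gamma r)^2$.

**Corollary 1 (Optimal windows).** *Suppose that Assumptions 1–4 hold, $nd\ge C_*\log(n+T)$, $\varepsilon h\le1/C$ and $T_{\rm eff}\,d^\nu\ge C$, with $C$ large enough. Take*

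$$
w=\max\{h,\lceil C_*/d^\nu\rceil\},\qquad m=\min\{T,\ h+\lceil4\Lambda/(c_0d)\rceil\}.
$$

*Then Theorem 1 applies and, for a constant $C_2$,*

$$
R_t\le C\times\begin{cases}
\varepsilon(h+1/d),&\partial_t\ge C_2\Lambda/d,\\
\varepsilon(h+\Lambda/d),&T\ge C_2\Lambda/d,\\
e^{-cTd},&T\le C_2\Lambda/d.
\end{cases}
$$

**Remark 3 (Fixed memberships).** Take $\gamma=0$ and $h=T$. The wedge pilot gives error $Ce^{-cTd}$ once $Td^2\ge C$, without the logarithm in the condition of Lei & Lin (2023). The least-squares pilot gives the same error once $Td\ge C$. Subject to the first condition in (3), this supplies the statistical upper bound for general connectivities requested in the discussion of Lei et al. (2024).

**Remark 4 (Alignment across time).** The event in Assumption 3 is common to all $t$. Hence, with probability at least $1-\delta_n-2(n+T)^{-9}$, the loss is at most $2R_t+20\log(n+T)/n$ simultaneously for all $t$. On the event used in the proof, consecutive true labelings differ on at most $\beta n/8$ nodes. If the loss bounds are also at most $\beta/8$, Lemma 3 shows that matching consecutive estimates produces one naming valid for all layers.

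### 3.3. Matching lower bound

**Theorem 2.** *Let Assumption 1 hold, with $n\ge2$ and $\rho\le1/2$, and fix $h,t\in[T]$. There is a model satisfying Assumptions 2–4 and (2), with $\beta=1/(2K)$, $\kappa=1/8$ and $\delta_n=KTe^{-n/(8K)}$, in which every estimator $\check z$ has*

$$
E\,L(\check z,z^t)\ge c\Big[\min\{1,\varepsilon(h+1/d)\}+e^{-2Td}+\frac{\varepsilon\Lambda}{d}\,1\Big\{\partial_t\le\frac{\Lambda}{14d}\Big\}\Big].
$$

*This holds even if the connectivities and the law of the labels are known.*

Consider any class defined by Assumptions 1–4 that contains this model. Up to the additive term $\delta_n+(n+T)^{-10}$, Corollary 1 with the least-squares pilot and Theorem 2 identify its minimax risk:

| Regime | Minimax risk |
|---|---|
| Interior: $\partial_t\ge C_2\Lambda/d$ | $\asymp\varepsilon(h+1/d)$ |
| Boundary: $\partial_t\le\Lambda/(14d)$ and $T\ge C_2\Lambda/d$ | $\asymp\varepsilon(h+\Lambda/d)$ |
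| Slow switching: $T\le C_2\Lambda/d$ | $\exp\{-\Theta(Td)\}$ |

They also give the exact range of consistency.

**Corollary 2.** *Suppose that $nd/\log(n+T)\to\infty$ and $\delta_n\to0$. The minimax risk over such a class tends to zero if and only if $\varepsilon h\to0$ and $T_{\rm eff}\,d\to\infty$.*

### 3.4. Exact constant

An exact constant requires a law for the new labels.

**Assumption 5 (Markov switching).** The label processes are independent copies of a stationary Markov chain. At each ring, the label moves from $k$ to $\ell\ne k$ with probability $q_{k\ell}$. The stationary law satisfies $\min_k\pi_k\ge2\beta$.

For an integer $v\geq1$, let $V=\{s:|s-t|<v\}$. For $k\ne\ell$ and $t-v<\tau\le t+v$, let $Q_\tau$ be the law of independent Poisson variables indexed by $(s,b)\in V\times[K]$. Their means are $d\pi_bB^s_{kb}$ for $s<\tau$, and $d\pi_bB^s_{\ell b}$ for $s\ge\tau$. Define

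$$
\Psi_{k\ell}(v)=\sum_y\min\Big\{\sum_{\tau\le t}Q_\tau(y),\ \sum_{\tau>t}Q_\tau(y)\Big\},\qquad 
R_t^*(v)=\varepsilon\sum_{k\ne\ell}\pi_kq_{k\ell}\Psi_{k\ell}(v).
$$

Thus $\Psi_{k\ell}(v)$ is the least possible sum, over $\tau$, of the error probabilities in deciding whether $\tau\le t$.

Write $|\tau|_t=\max(t+1-\tau,\tau-t)$. We add one step to the estimator.

**Step 5 (Local Bayes test).** If $\hat a\ne\hat b$ and $|\hat\tau|_t\le v/2$, form $\hat Q_\tau$ as above, with means $\hat\mu^s_{\hat ab}$ before $\tau$ and $\hat\mu^s_{\hat bb}$ from $\tau$ on. With $y=(N_{ib}^s)_{s\in V,b\in[K]}$, return $\hat b$ if $\sum_{\tau\le t}\hat Q_\tau(y)>\sum_{\tau>t}\hat Q_\tau(y)$, and $\hat a$ otherwise.

**Theorem 3.** *Consider a sequence of models satisfying Assumptions 1, 4 and 5, with*

$$
\frac{nd}{\log(n+T)}\to\infty,\qquad hd=O(1),\qquad n^{-9}\le\frac\varepsilon d\to0,\qquad\frac{\partial_td}{\Lambda}\to\infty .
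$$

*Take $m$ as in Corollary 1, and $w\in[h,T]$ with $wd^\nu\to\infty$ and $\varepsilon w\to0$. For every sufficiently large fixed $M$, put $v=\lceil M/d\rceil$ and $\theta=M^{-3}$. Then $R_t^*(v)\ge c\varepsilon/d$, and the estimator with Step 5 satisfies*

$$
\{1-o(1)\}R_t^*(v)\le\inf_{\check z}E\,L(\check z,z^t)\le E\,L(\hat z^t,z^t)\le\{1+C/M+o(1)\}R_t^*(v).
$$

*The infimum includes estimators that know $(B^s)$, $q$ and $\pi$. Letting $M\to\infty$ slowly enough makes the ratio of the two risks tend to one.*

A suitable $w$ always exists for the least-squares pilot. It exists for the wedge pilot when $T_{\rm eff}\,d^2\to\infty$.

**Example.** Let $K=2$, and let each $B^s$ be either $I_2$ or $\mathbf1\mathbf1^\top-I_2$, in any order. In the Poisson experiment a layer is empty with probability $x=e^{-d/2}$, and otherwise reveals the label. An error requires layer $t$ to be empty. The minimum in $\Psi_{12}$ then counts the distance to the nearest nonempty layer, capped at $v$, so $\Psi_{12}(v)=x\sum_{j=0}^{v-1}x^{2j}$. The optimal risk is therefore

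$$
\{1+o(1)\}\,\frac{\gamma}{2T\sinh(n\rho/2)},
$$

which is asymptotic to $\gamma/(Tn\rho)$ when $n\rho\to0$.

### 3.5. Computational bound

The wedge pilot needs $T_{\rm eff}\,d^2\ge C$, while statistically $T_{\rm eff}\,d\ge C$ suffices. The next result indicates that this gap is intrinsic.

Let $K=2$ and code the labels as $\sigma_i^s\in\{-1,1\}$. They start independent and uniform, and flip at every ring. Let $B^s_{ab}=(3+\chi_sab)/4$, where the $\chi_s$ are independent uniform signs. Every realization satisfies Assumption 4 with $h=1$ and $\kappa=1/2$.

**Theorem 4.** *In this model, let $n\ge3$, $\rho\le1/2$ and $\varepsilon\le1$. If $T_{\rm eff}\,d^2\le(D+1)^{-16}$, then for every $t$ and every polynomial $f$ of degree at most $D$ in the edges,*

$$
E\{f(A)-\sigma_1^t\sigma_2^t\}^2\ge1-1/n .
$$

The zero polynomial has risk one. Thus polynomials of polylogarithmic degree learn almost nothing at a polylogarithmic factor below the threshold of the wedge pilot.

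## 4. Discussion

Arbitrary variation of the connectivities has no first-order statistical cost. In the setting of Theorem 3, the risk equals that of an oracle who knows all connectivities and the labels of all other nodes. The cost appears to be computational instead.

Several points remain open. We obtain the exact constant only at interior times with $hd=O(1)$, and we do not identify the constant in the slow-switching exponent. For $\Lambda/(14d)<\partial_t<C_2\Lambda/d$, our bounds can differ by a factor $\Lambda$. Theorem 4 concerns polynomials, so it is evidence of computational hardness and not a proof of it. Finally, the tuning uses $\rho$, $\gamma$, $h$ and the constants in the assumptions, and we have not studied data-driven choices or numerical performance.

## Appendix A. Proofs

### A.1. Preliminaries

We repeatedly use

$$
\log E\,e^{Y-EY}\le EY^2\qquad(|Y|\le1), \tag{A1}
$$

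which follows from $e^y\le1+y+y^2$ on $[-1,1]$. We also use Finner's (1992) inequality. If $f_1,\dots,f_N\ge0$ are functions of independent variables, and each variable enters at most two of them, then

$$
E\prod_jf_j\le\prod_j(Ef_j^2)^{1/2}. \tag{A2}
$$

Fix $t$ and put $J=\{s\in[T]:|s-t|\le w+2m\}$. Let $Z$ consist of all labels and clocks, and let $\mathcal F=\sigma(Z,A_1,A_2)$. A clock *rings at $s$* if it rings between layers $s-1$ and $s$.

Given $\mathcal F$, the edges of $A_3$ are independent, with means

$$
(1-A^s_{1,ij}-A^s_{2,ij})\,\psi(\rho B^s_{z_i^sz_j^s}),\qquad\psi(p)=\frac{(1-2\theta)p}{1-2\theta p}\le p .
$$

Let $n_b^t$ be the size of community $b$ in layer $t$, and define

$$
\mu^s_{ab}=(1-2\theta)\rho\,n_b^tB^s_{ab},\qquad
\lambda^s_{iab}=\sum_{j\in\tilde C_b\setminus\{i\}}(1-A^s_{1,ij}-A^s_{2,ij})\,\psi(\rho B^s_{az_j^s}).
$$

Then $E(N^s_{ib}\mid\mathcal F)=\lambda^s_{iab}$ when $z_i^s=a$.

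Let $\mathcal Z(\alpha)$ be the set of $Z$ for which all communities have at least $\beta n$ nodes in all layers, and at most $\alpha n$ clocks ring between the first and last layers of $J$. The next two lemmata are proved in §A.6.

**Lemma 1.** *For $\xi\in(0,\beta/8]$ and $\theta\in(0,1/4]$, there are $\alpha\in(0,\xi]$ and $C_*$, depending also on $\xi$ and $\theta$, for which the following holds under Assumptions 1–4 and (3). Let $\mathcal G\in\mathcal F$ be the event that $Z\in\mathcal Z(\alpha)$ and that, under some naming, $\tilde z$ differs from $z^t$ on at most $\xi n$ nodes and*

$$
|\hat\mu^s_{ab}-\mu^s_{ab}|\le\xi d,\qquad|\lambda^s_{iab}-\mu^s_{ab}|\le\xi d\qquad(s\in J;\ i\in[n];\ a,b\in[K]).
$$

*Then $P(\mathcal G^c\mid Z)\le(n+T)^{-11}$ for $Z\in\mathcal Z(\alpha)$, and $P(\mathcal G^c)\le\delta_n+(n+T)^{-10}$.*

On $\mathcal G$ we always use this naming.

**Lemma 2.** *There are constants $\xi_0\le\beta/8$ and $c_0$, independent of $\theta$, such that the following holds on $\mathcal G$ when $\xi\le\xi_0$. Let node $i$ have label $k$ on consecutive layers $s_1,\dots,s_U$ of $J$, listed forwards or backwards. For $a\ne k$ and $u_0\ge h$,*

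$$
P\Big[\sum_{j=1}^u\{g_i^{s_j}(a)-g_i^{s_j}(k)\}\le0\text{ for some }u\in[u_0,U]\ \Big|\ \mathcal F\Big]\le e^{-c_0du_0}.
$$

### A.2. Proofs of Theorem 1 and the corollaries

**Proof of Theorem 1.** Take $\xi=\xi_0$, and let $E_i$ indicate that $\hat z_i^t\ne z_i^t$. We show that on $\mathcal G$, $P(E_i=1\mid\mathcal F)\le p_i$, where $p_i$ depends only on clock $i$ and $Ep_i\le R_t$.

If $\partial_t<2m$, Lemma 2 allows us to take $p_i=Ke^{-c_0dm}+1\{\text{clock }i\text{ rings within the interval used}\}$.

Now let $\partial_t\ge2m$, and suppose that clock $i$ rings at most once within $I_-\cup I_0\cup I_+$. There are three cases.

(a) *The label equals $k$ throughout $I_0\cup I_+$.* By Lemma 2, $\hat b=k$ except with probability $Ke^{-c_0dm}$. An error then requires $\hat a=a\ne k$ and $\hat\tau>t$. Comparing the objective at $\hat\tau$ and at $t-m+1$ gives

$$
\sum_{s=t-m+1}^{\hat\tau-1}\{g_i^s(a)-g_i^s(k)\}\le0,
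$$

and this sum has at least $m$ terms. Lemma 2 and a union bound over $a$ bound the total error probability by $2Ke^{-c_0dm}$.

(b) *The label is constant on $I_-\cup I_0$.* This is symmetric to (a).

(c) *Otherwise,* the label changes from $k$ to $\ell$ at some $\tau\in I_0$, and is constant on each of $I_-$ and $I_+$. Hence $(\hat a,\hat b)=(k,\ell)$ except with probability $2Ke^{-c_0dm}$. Compare the objective at $\hat\tau$ and at $\tau$, and apply Lemma 2 forwards from $\tau$ and backwards from $\tau-1$. This gives

$$
P\{(\hat a,\hat b)=(k,\ell),\ |\hat\tau-\tau|\ge u\mid\mathcal F\}\le2e^{-c_0du}\qquad(u\ge h). \tag{A3}
$$

When $(\hat a,\hat b)=(k,\ell)$, an error requires $|\hat\tau-\tau|\ge|\tau|_t$.

We may therefore take

$$
p_i=2Ke^{-c_0dm}+1\{\text{at least two rings}\}+\sum_{\tau\in I_0}1\{\text{ring at }\tau\}\big(1\{|\tau|_t<h\}+2e^{-c_0d|\tau|_t}\big).
$$

Each value of $|\tau|_t$ occurs at most twice, so

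$$
Ep_i\le2Ke^{-c_0dm}+8(\varepsilon m)^2+2\varepsilon h+4\varepsilon/(c_0d).
$$

Bounding each term of the sum over $\tau$ by $3\cdot1\{\text{ring at }\tau\}$ instead gives $Ep_i\le C(\varepsilon m+e^{-c_0dm})$.

Since $nL(\hat z^t,z^t)\le\sum_iE_i$, Lemma 1 yields the bound in expectation. Given $\mathcal F$, the variable $E_i$ depends only on the edges of $A_3$ at node $i$, and each edge has two ends. By (A2), on $\mathcal G$,

$$
E\big(e^{\sum_iE_i/2}\mid\mathcal F\big)\le\prod_i\{1+(e-1)p_i\}^{1/2}\le\prod_i(1+p_i).
$$

The clocks are independent, so $E(1_{\mathcal G}\,e^{\sum_iE_i/2})\le e^{nR_t}$. Markov's inequality gives the tail bound. ∎

**Proof of Corollary 1.** The hypotheses make $\varepsilon/d$ small, so $\Lambda$ is large. We have

$$
\varepsilon w\le\varepsilon h+\frac{C_*+c_1^\nu}{T_{\rm eff}d^\nu},\qquad\varepsilon m\le\varepsilon h+C\Lambda e^{-\Lambda},
$$

so (3) holds. Put $m_0=\lceil4\Lambda/(c_0d)\rceil$, and choose $C_2$ with $4m_0\le C_2\Lambda/d$.

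If $T\ge m_0$, then $e^{-c_0md}\le e^{-4\Lambda}\le\varepsilon/d$, which gives the second case.

If $\partial_t\ge4m_0$, there are two possibilities. Either $\partial_t\ge2m$, and we use $(\varepsilon m)^2\le C\varepsilon(h+1/d)$. Or $h>m_0$, and we use $\varepsilon m\le2\varepsilon h$. This gives the first case.

If $Td\le C_2\Lambda$, then $m\ge cT$ and $\varepsilon m\le\varepsilon T\le C_2\Lambda e^{-\Lambda}\le Ce^{-cTd}$. This gives the third case. ∎

Corollary 2 follows from Corollary 1 with the least-squares pilot, together with Theorem 2.

### A.3. Proof of Theorem 2

Let the labels be independent stationary chains that jump to a uniformly chosen other label at each ring. Extend them to all integer layers, with those outside $[T]$ unobserved. The $u$-step transition probabilities satisfy

$$
p_{kk}(u)\ge\frac1K,\qquad p_{k\ell}(u)=\frac{1-e^{-u\varepsilon K/(K-1)}}K\ge\frac{\min(1,u\varepsilon)}{2K}\quad(k\ne\ell).
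$$

Put $u_0=\lfloor h/4\rfloor$. Let $B^s=\mathbf1\mathbf1^\top/2$ when $|s-t|<u_0$, and $B^s=(\mathbf1\mathbf1^\top+I_K)/2$ otherwise. At most $h/2$ layers are of the first, uninformative kind. So (2) and Assumption 4 hold with $\kappa=1/8$. Assumption 3 follows from the Chernoff bound.

An estimator with loss $L$ misjudges whether $z_i^t=z_j^t$ for at most $2n(n-1)L$ ordered pairs. It therefore suffices to bound the error probability for each pair $i\neq j$. Reveal the paths of all nodes other than $i$, put $k=z_j^t$, and fix $\ell\ne k$. The error probability is at least

$$
\sum_y\min\{P(z_i^t=k,\,y),\ P(z_i^t=\ell,\,y)\},
$$

where $y$ lists the edges at $i$. Revealing more information only decreases this bound. Whatever its path, node $i$ is isolated in $u$ given layers with probability at least $(1-\rho)^{nu}\ge e^{-2ud}$. We prove the three terms separately.

*The term $e^{-2Td}$.* The outcome with no edges at $i$ contributes at least $e^{-2Td}/K$.

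*The term $\varepsilon(h+1/d)$.* Put $u=u_0+\lceil1/d\rceil\ge c(h+1/d)$, and reveal the labels of $i$ outside $(t-u,t+u)$. The two events

$$
(z_i^{t-u},z_i^t,z_i^{t+u})=(k,k,\ell)\qquad\text{and}\qquad(z_i^{t-u},z_i^t,z_i^{t+u})=(k,\ell,\ell)
$$

each have probability at least $\min(1,u\varepsilon)/(2K^3)$. They differ only through the law of the edges in at most $2\lceil1/d\rceil$ informative layers. Under either event, $i$ is isolated in those layers with probability at least $e^{-4(1+c_1)}$. So the error probability is at least $c\min(1,u\varepsilon)$.

*The boundary term.* Suppose $\varepsilon>0$ and $\partial_t\le u:=\lfloor\Lambda/(14d)\rfloor$. Then $u\ge\Lambda/(28d)$ and $\varepsilon u\le\Lambda e^{-\Lambda}/14\le e^{-\Lambda/2}$. By reversibility, assume $T+1-t\le u$.

Reveal the labels of $i$ up to layer $t-u$, and restrict to $z_i^{t-u}=k$. Let $P_0$ and $P_1$ be the laws of its edges in the remaining layers, given $z_i^t=k$ and $z_i^t=\ell$ respectively. There are at most $2u$ such layers, and all edge probabilities lie in $[\rho/2,\rho]$. So an outcome with $|y|$ edges has $P_1(y)\le2^{|y|}e^{4ud}P_0(y)$.

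By Markov's inequality, $|y|\le4ud$ with $P_1$-probability at least $1/2$. For such $y$,

$$
P_0(y)\ge e^{-7ud}P_1(y)\ge e^{-\Lambda/2}P_1(y)\ge\varepsilon uP_1(y).
$$

The error probability is thus at least $(2K^2)^{-1}\sum_y\min\{P_0(y),\varepsilon uP_1(y)\}\ge\varepsilon u/(4K^2)$. ∎

### A.4. Proof of Theorem 3

Apply Lemma 1 with $\xi=\min(\xi_0,\theta)$. Assumption 3 holds with $\delta_n=KTe^{-\beta n/4}$, so $P(\mathcal G^c)=o(\varepsilon/d)$. For large $M$ and $n$, we have $2h\le v\le m\le\partial_t/2$ and $v\le CM/d$.

Put $u=\lceil1/d\rceil$. Keeping only the terms with $|\tau|_t\le u$, and the outcomes with no counts in the layers $|s-t|<u$, gives $\Psi_{k\ell}(v)\ge ue^{-2ud}$. Hence $R^*_t(v)\ge c\varepsilon/d$. It now suffices to prove the upper bound with additive error $\{C/M+o(1)\}\varepsilon/d$, and the lower bound with additive error $o(\varepsilon/d)$.

Fix a node $i$ and $k\ne\ell$. For $|\tau|_t\le v$, let $S_\tau$ be the event that its clock rings exactly once between layers $t-v$ and $t+v$, at $\tau$, and that this ring moves it from $k$ to $\ell$. Then

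$$
P(S_\tau)=\varepsilon e^{-2v\varepsilon}\pi_kq_{k\ell}. \tag{A4}
$$

Write $P_\tau=P(\cdot\mid S_\tau)$. By the Markov property, the law under $P_\tau$ of the labels of $i$ outside $V$ does not depend on $\tau$.

We use two standard total variation bounds. A sum of independent Bernoulli variables with means $p_j$ is within $\sum_jp_j^2$ of the Poisson law with the same mean. Two Poisson laws are within the difference of their means.

**Upper bound.** We revisit the cases in §A.2. Two rings have probability at most $8(\varepsilon m)^2=o(\varepsilon/d)$.

In case (a), an error with $\hat b=k$ now requires $\hat\tau\ge t+1-v/2$. The sum displayed there then has at least $m/2$ terms. So case (a), and likewise case (b), contributes at most $2Ke^{-c_0dm/2}\le2Ke^{-2\Lambda}=o(\varepsilon/d)$.

In case (c), the event $(\hat a,\hat b)\ne(k,\ell)$ is negligible for the same reason. Let $F$ be the event that the test of Step 5, run with the pair $(k,\ell)$, gives the wrong label. When $(\hat a,\hat b)=(k,\ell)$, an error implies one of the following:

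- $|\tau|_t\le v$ and $F$ occurs;
- $|\hat\tau-\tau|\ge\max(|\tau|_t,v)/2$.

Indeed, if $|\tau|_t>v$, an error needs either $|\hat\tau|_t\le v/2$ or $\hat\tau$ on the wrong side of $t$. If $|\tau|_t\le v$ and $F$ does not occur, it needs $\hat\tau$ on the wrong side with $|\hat\tau|_t>v/2$.

By (A3), summing over $\tau$, the second alternative contributes at most $C(\varepsilon/d)Me^{-c_0M/2}\le C\varepsilon/(Md)$. In view of (A4), it remains to prove

$$
\sum_{|\tau|_t\le v}P_\tau(F)\le\Psi_{k\ell}(v)+\{C/M+o(1)\}/d. \tag{A5}
$$

The difficulty is that the fitted test depends slightly on $\tau$, through $A_1$ and $A_2$. Let $\mathcal E$ consist of the paths of the other nodes, the labels of $i$ outside $V$, and $A_1,A_2$. To define $F$ everywhere, name the pilot by its best match with $z^t$ on the nodes other than $i$. By Lemma 3, this agrees with our naming on $\mathcal G$. The test, $\hat\mu$ and $\lambda^s_{iab}$ are then functions of $\mathcal E$.

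The laws of $\mathcal E$ under $P_\tau$ and under $P_t$ can be coupled to agree except for the edges of $A_1$ and $A_2$ at node $i$ in the layers of $V$. Under each law, there are no such edges with probability at least $1-4\theta vd$. The two laws are therefore within $8\theta vd$ in total variation. Writing $f_\tau(\mathcal E)=P_\tau(F\mid\mathcal E)$, and $E_t$ for expectation under $P_t$, we obtain

$$
\sum_\tau P_\tau(F)\le E_t\sum_\tau f_\tau(\mathcal E)+16\theta v^2d .
$$

Call $\mathcal E$ *regular* if $\hat\mu^s_{ab}$ and $\lambda^s_{iab}$ lie within $4\theta d$ of $d\pi_bB^s_{ab}$ for all $s\in V$ and $a,b$. Under $P_t$, with probability $1-o(1)$, we have $Z\in\mathcal Z(\alpha)$ and $|n_b^t/n-\pi_b|\le\theta$ for all $b$. By the conditional bound in Lemma 1, $\mathcal E$ is then regular with probability $1-o(1)$.

For regular $\mathcal E$, both $\hat Q_\tau$ and the law of the counts $(N^s_{ib})_{s\in V,b}$ under $P_\tau(\cdot\mid\mathcal E)$ are within $Cvd(\theta+\rho)$ of $Q_\tau$. The test minimizes the sum of errors under $(\hat Q_\tau)$. Hence

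$$
\sum_\tau f_\tau(\mathcal E)\le\Psi_{k\ell}(v)+Cv^2d(\theta+\rho).
$$

Irregular $\mathcal E$ contribute $o(v)$. Since $\theta v^2d\le C/(Md)$ and $\rho\to0$, this proves (A5).

**Lower bound.** Given an estimator $\check z$, let $z'=\check z$ if $L(\check z,\tilde z)\le2\xi$, and $z'=\tilde z$ otherwise. On $\mathcal G$, the triangle inequality gives

$$
L(z',z^t)\le\min\{L(\check z,z^t),3\xi\}.
$$

For each $i$, consider an oracle who knows the paths of all other nodes. It names $z'$ by the best match on those nodes and reports the resulting label of $i$. On $\mathcal G$, all these namings coincide with the optimal one, by Lemma 3. Therefore

$$
\frac1n\sum_iP(\text{oracle }i\text{ errs})\le E\,L(\check z,z^t)+P(\mathcal G^c). \tag{A6}
$$

Under $P_\tau$, condition on the other paths, the labels of $i$ outside $V$, and all edges except those at $i$ in the layers of $V$. The law of this information does not depend on $\tau$. Given it, the numbers of neighbours of $i$ in each true community in each layer of $V$ are sufficient for $\tau$.

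These numbers are independent binomials. Their joint law is within

$$
2vd\rho+\rho\sum_{s\in V}\sum_b\big|\#\{j\ne i:z_j^s=b\}-n\pi_b\big|
$$

of $Q_\tau$, uniformly in $\tau$. This quantity has expectation $o(1)$. Hence $\sum_\tau P_\tau(\text{oracle }i\text{ errs})\ge\Psi_{k\ell}(v)-o(v)$. Combining this with (A4), (A6) and $v\varepsilon\to0$ gives $E\,L(\check z,z^t)\ge R_t^*(v)-o(\varepsilon/d)$.

The last assertion of the theorem follows by a diagonal choice of $M$. ∎

### A.5. Proof of Theorem 4

We use the bound of Schramm & Wein (2022) for the binary observation model. Suppose that, given a random vector $X$ with entries in $[p_0,p_1]\subset(0,1)$, the $A_e$ are independent Bernoulli$(X_e)$ variables. If $x$ is a function of $X$, every polynomial $f$ of degree at most $D$ satisfies

$$
E\{f(A)-x\}^2\ge Ex^2-\sum_{|H|\le D}\frac{\operatorname{cum}\{x,(X_e)_{e\in H}\}^2}{\{p_0(1-p_1)\}^{|H|}} .
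$$

Here $H$ ranges over sets of coordinates, and cum denotes the joint cumulant.

In our model, $e=(s,\{a,b\})$ and $X_e=\rho(3+Y_e)/4$ with $Y_e=\chi_s\sigma_a^s\sigma_b^s$. The target $x=\sigma_1^t\sigma_2^t$ is a function of $X$, since the product of the $Y_e$ around a triangle in layer $t$ equals $\chi_t$. Also $Ex=0$ and $p_0(1-p_1)\ge\rho/4$. It suffices to prove

$$
\sum_{j=1}^D(\rho/4)^j\sum_{|H|=j}c_H^2\le\frac1n,\qquad c_H=\operatorname{cum}\{x,(Y_e)_{e\in H}\}. \tag{A7}
$$

*Parity.* The joint law is unchanged by flipping one $\chi_s$, or the whole path of one node. So $c_H\ne0$ forces every layer to contain an even number of elements of $H$. It also forces nodes 1 and 2 to have odd degree in $H$, and all other nodes to have even degree. Thus $j$ is even, and $H$ uses at most $j/2$ layers and at most $j-1$ nodes besides 1 and 2.

*Decay.* Let $S$ consist of $t$ and the layers used by $H$. Let $g$ be the largest gap between consecutive elements of $S$, with $g=0$ if $S=\{t\}$. We claim that

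$$
|c_H|\le(j+1)^{j+1}e^{-2\varepsilon g}. \tag{A8}
$$

For $s_1\le\dots\le s_{2p}$,

$$
E\prod_r\sigma_a^{s_r}=\exp\Big\{-2\varepsilon\sum_{r=1}^p(s_{2r}-s_{2r-1})\Big\},
$$

and odd moments vanish. Consider a mixed moment of $x$ and the $Y_e$, split at the largest gap. If every node occurs an even number of times on the left, the moment factorizes exactly over the two sides. Otherwise the left factor has mean zero, and the joint moment is at most $e^{-2\varepsilon g}$ in absolute value.

So making the two sides independent changes each moment by at most $e^{-2\varepsilon g}$, and it makes the cumulant zero. In the moment expansion of $c_H$, a partition with $p$ blocks has coefficient $\pm(p-1)!$, and its product of moments changes by at most $pe^{-2\varepsilon g}$. The sum of $p!$ over all partitions is the number of ordered partitions of $j+1$ objects, which is at most $(j+1)^{j+1}$. This proves (A8) for $g>0$. The same expansion gives it directly for $g=0$.

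*Counting.* The set $S$ is determined by its $p\le j/2$ gaps $g_1,\dots,g_p$ and the rank of $t$. Since $g\ge(2/j)\sum_rg_r$,

$$
\sum_Se^{-4\varepsilon g}\le\sum_{p=0}^{j/2}(p+1)\Big(\sum_{g'=1}^Te^{-8\varepsilon g'/j}\Big)^p\le(j+1)^2(jT_{\rm eff})^{j/2}.
$$

Given $S$, at most $n^{j-1}(j+1)^{3j}$ sets $H$ have $c_H\neq0$: choose the additional nodes, and then a layer and two endpoints for each element. For even $j\ge2$, it follows that

$$
\sum_{|H|=j}c_H^2\le n^{j-1}(j+1)^{8j}T_{\rm eff}^{j/2}.
$$

The left side of (A7) is thus at most $n^{-1}\sum_{j\ge2}\{(D+1)^8d\,T_{\rm eff}^{1/2}/4\}^j\le1/n$. ∎

### A.6. Helper lemmata

**Lemma 3.** *Suppose that every class of $z$ has at least $b>1$ nodes, and that some naming of $y$ disagrees with $z$ on at most $b/2$ nodes. Then it is the unique best naming, even if one node is ignored.*

*Proof.* Any other naming changes at least two labels, and so mislabels at least $2b-b/2$ nodes. ∎

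The next lemma is a version of the $K$-means argument of Lei & Rinaldo (2015).

**Lemma 4.** *Let the rows of $X^*$ be constant on the classes of $z$, each of size at least $\beta n$, and let rows from different classes be at distance at least $\Delta>0$. Let the rows of $\tilde X$ be constant on the classes of $\tilde z\in[K]^n$. Then*

$$
L(\tilde z,z)\le\frac{4\|\tilde X-X^*\|_F^2}{\beta n\Delta^2}.
$$

*Proof.* Call a node bad if its rows in the two matrices are at distance at least $\Delta/2$. There are at most $4\|\tilde X-X^*\|_F^2/\Delta^2$ bad nodes. If this bound is at least $\beta n$, the claim is trivial. Otherwise each class contains a good node. Good nodes from different classes have different values of $\tilde z$, and there are only $K$ values. So one naming is correct on all good nodes. ∎

**Lemma 5.** *There is a constant $C_1$ such that, for all $\alpha\in(0,1)$ and $\theta\in(0,1/4]$, the following holds. If $w\ge h$, and $wd^\nu$ and $nd$ are large enough in terms of $\alpha$ and $\theta$, then*

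$$
P\{L(\tilde z,z^t)>C_1\alpha\mid Z\}\le e^{-n}\qquad\text{for all }Z\in\mathcal Z(\alpha).
$$

*Proof.* Condition on $Z$. Since $d\le c_1$, we may assume $n\ge1/\alpha$ and $\rho\le1/2$.

*Least-squares pilot.* View $(A_1^s)_{s\in I}$ as an $n\times nw$ matrix $A_1$. Let $\tilde X$ be the fitted matrix, and let $X^*$ have entries $\rho_1B^s_{z_i^tz_j^t}$. The matrices $EA_1$ and $X^*$ differ in at most $w(2\alpha n^2+n)$ entries, each by at most $\rho_1$.

For fixed $y$ and symmetric binary matrices $G^s$, (A1) gives

$$
P\Big\{\Big|\sum_{s,i,j}(A^s_{1,ij}-EA^s_{1,ij})G^s_{y_iy_j}\Big|>\alpha wn^2\rho_1\Big\}\le2e^{-\alpha^2\theta wnd/8}.
$$

There are at most $K^n2^{K^2w}$ such choices. When $wd$ and $nd$ are large, none exceeds the bound, with probability at least $1-e^{-n}$. By convexity, the bound then holds for all $G^s$ with entries in $[0,1]$. The least-squares property gives

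$$
\|\tilde X-X^*\|_F^2\le2\langle A_1-X^*,\tilde X-X^*\rangle\le10\alpha wn^2\rho_1^2 .
$$

By Assumption 4, Lemma 4 applies with $\Delta^2=\beta\kappa wn\rho_1^2$.

*Semidefinite pilots: the target matrix.* We take $X^*_{ij}=\Gamma_{z_i^tz_j^t}$, with $\Gamma$ defined as follows. For the linear pilot, $\Gamma=\rho_1\sum_{s\in I}B^s$. For the wedge pilot, put

$$
o^s_{ab}=\frac{\rho_1B^s_{ab}}{1-\rho_1B^s_{ab}}\le2\rho_1,\qquad 
\varpi_k^s=\prod_{l\ne k}\big(1-\rho_1B^s_{z_k^sz_l^s}\big)\in[e^{-2c_1},1].
$$

For $i\ne j$, independence of the edges gives

$$
EW_{ij}=\sum_{s\in I}\sum_{k\ne i,j}\varpi_k^s\,o^s_{z_i^sz_k^s}\,o^s_{z_j^sz_k^s},
$$

and we set $\Gamma_{ab}=\sum_{s\in I}\sum_{k=1}^n\varpi_k^s\,o^s_{az_k^s}\,o^s_{bz_k^s}$.

In both cases $0\le\Gamma_{ab}\le\bar x$. Taking $u_i=\bar x^{1/2}e_{z_i^t}$ and $v_j=\bar x^{-1/2}\Gamma e_{z_j^t}$ shows that $X^*\in\mathcal X$. Accounting for the nodes that switch, the diagonal, and the terms $k\in\{i,j\}$, we get

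$$
\sum_{i,j}|EW_{ij}-X^*_{ij}|\le\bar x(2\alpha n^2+3n)\le5\alpha n^2\bar x . \tag{A9}
$$

We also have $\|\Gamma(e_a-e_b)\|\ge c\bar x$ for $a\ne b$. For the linear pilot this is (2). For the wedge pilot it follows from

$$
(e_a-e_b)^\top\Gamma(e_a-e_b)=\sum_{s,k}\varpi_k^s\big(o^s_{az_k^s}-o^s_{bz_k^s}\big)^2\ge e^{-2c_1}\beta n\rho_1^2\kappa w .
$$

So rows of $X^*$ from different communities have squared distance at least $\Delta^2=cn\bar x^2$.

*Semidefinite pilots: the noise.* Fix $x,y\in\{-1,1\}^n$ and $0<\lambda\le1/4$. We claim that

$$
\log E\exp\{\lambda x^\top(W-EW)y\}\le2\lambda^2n^2\bar x . \tag{A10}
$$

For the linear pilot, apply (A1) to each edge. For the wedge pilot, write $x^\top Wy=\sum_{s,k}\zeta_{sk}$. Here $\zeta_{sk}=x_iy_j+x_jy_i$ if the neighbourhood of $k$ in $A_1^s$ is $\{i,j\}$, and $\zeta_{sk}=0$ if $k$ does not have degree two. Then $|\zeta_{sk}|\le2$ and $E\zeta_{sk}^2\le2n^2\rho_1^2$. Each edge enters two of these variables. By (A2) and (A1), the left side of (A10) is at most $2\lambda^2\sum_{s,k}E\zeta_{sk}^2\le\lambda^2n^2\bar x$.

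Take $\lambda=\alpha/4$ and a union bound over $x,y$. With $\|E\|_{\infty\to1}=\max_{x,y}x^\top Ey$,

$$
P(\|W-EW\|_{\infty\to1}>\alpha n^2\bar x)\le4^ne^{-\alpha^2n^2\bar x/8}\le e^{-n},
$$

because $n\bar x$ equals $\theta wd$ or $4\theta^2wd^2$, and is therefore large.

Grothendieck's inequality states that $|\langle E,X\rangle|\le2K\bar x\|E\|_{\infty\to1}$ for all $X\in\mathcal X$. Together with (A9) and the definition of $\hat X$, it gives

$$
\|\hat X-X^*\|_F^2\le2\langle W-X^*,\hat X-X^*\rangle+\bar x^2\le C\alpha n^2\bar x^2 .
$$

Let $\tilde X$ be the matrix of assigned $K$-means centres. Since $X^*$ has $K$ distinct rows, $\|\tilde X-\hat X\|_F^2\le2\|X^*-\hat X\|_F^2$. Hence $\|\tilde X-X^*\|_F^2\le C\alpha n^2\bar x^2$, and Lemma 4 applies. ∎

**Proof of Lemma 1.** Choose $\alpha$ to be a small enough constant multiple of $\xi$, and then $C_*$ large. Condition (3) gives $n\ge C_*\log(n+T)/c_1$, so we may assume $\rho\le\alpha$ and $1/n\le\alpha$.

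Each clock rings within $J$ with probability at most $4\varepsilon(w+m)\le\alpha/2$. By the Chernoff bound, $P\{Z\notin\mathcal Z(\alpha)\}\le\delta_n+e^{-\alpha n/6}$.

Fix $Z\in\mathcal Z(\alpha)$. By Lemma 5, except with probability $e^{-n}$, the pilot has a naming with at most $C_1\alpha n$ errors. Then $|\tilde C_b|\ge\beta n/2$, and for every $s\in J$ the set $\tilde C_b$ differs from $\{j:z_j^s=b\}$ in at most $(C_1+1)\alpha n$ nodes. Moreover, all degrees in all layers are at most $\alpha n$, except with probability $nT\{ed/(\alpha n)\}^{\alpha n}\le nTe^{-\alpha n}$.

On these events, all but $C\alpha n$ of the terms in $\lambda^s_{iab}$ equal $\psi(\rho B^s_{ab})=(1-2\theta)\rho B^s_{ab}+O(\rho^2)$, and every term lies in $[0,\rho]$. Hence $|\lambda^s_{iab}-\mu^s_{ab}|\le C\alpha d\le\xi d$.

Given $(Z,A_1)$, the edges of $A_2$ are independent, with means $(1-A^s_{1,ij})\theta p/(1-\theta p)$, where $p=\rho B^s_{z_i^sz_j^s}$. The same count, using only the degree bound for $A_1$, puts the conditional mean of $\hat\mu^s_{ab}$ within $C\alpha d\le\xi d/2$ of $\mu^s_{ab}$. By Bernstein's inequality, a further deviation of $\xi d/2$ has probability at most $2e^{-c\xi^2\theta nd}$.

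The total conditional failure probability is at most

$$
e^{-n}+nTe^{-\alpha n}+2K^2Te^{-c\xi^2\theta nd}\le(n+T)^{-11}.
$$

The unconditional bound follows. ∎

**Proof of Lemma 2.** Work conditionally on $\mathcal F$. Let $\Delta^s=\hat\mu^s_{k\cdot}-\hat\mu^s_{a\cdot}$, whose entries are at most $2d$ in absolute value on $\mathcal G$. The variables

$$
Y^s=\frac{g_i^s(a)-g_i^s(k)}d=\frac{2\langle N^s_{i\cdot}-\hat\mu^s_{k\cdot},\Delta^s\rangle+\|\Delta^s\|^2}d
$$

are independent over $s$. The bounds defining $\mathcal G$, with $1-2\theta\ge1/2$, give

$$
EY^s\ge\frac{\|\mu^s_{k\cdot}-\mu^s_{a\cdot}\|^2}d-12K\xi d\ge\frac{\beta^2d}4\|B^s_{k\cdot}-B^s_{a\cdot}\|^2-12K\xi d .
$$

Put $\omega=\beta^2\kappa/16$ and $\xi_0=\omega/(12K)$. Since $\kappa\le K$ and $\beta\le1/K$, we have $\xi_0\le\beta/8$ and $\omega\le1$. By Assumption 4, $\sum_{j\le u}EY^{s_j}\ge3\omega du$ for $u\ge h$.

Up to an additive constant, $Y^s$ is a sum of independent Bernoulli variables with total mean at most $d$ and coefficients at most 4 in absolute value. Applying (A1) with $\lambda=\omega/16$ gives, for $u\ge h$,

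$$
\phi_u:=\log E\exp\Big(-\lambda\sum_{j\le u}Y^{s_j}\Big)\le-3\lambda\omega du+16\lambda^2du=-c_0du,\qquad c_0=\omega^2/8 .
$$

The process $\exp(-\lambda\sum_{j\le u}Y^{s_j}-\phi_u)$ is a nonnegative martingale with mean one. On the event in the lemma, it reaches $e^{c_0du_0}$. Doob's maximal inequality completes the proof. ∎
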